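\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\RP}{\mathbb{RP}^{\infty}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\title{The spectral Sullivan conjecture via a Thom isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levy's theorem that a finite dimensional nilpotent
$p$-complete space cannot distinguish an infinite loop space from a union of
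$p$-adic tori. The main step is that a connective spectrum which is null with
respect to $\RP$ and $\CP$ has a Thom isomorphism for the universal complex
line bundle, and therefore has no homotopy above degree $1$. This is read off
from the cofiber sequence $S^1_+\to S^0\to S^{\mathbb C}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A space $Y$ is \emph{$A$-null} if the inclusion of the constant maps
$Y\to\Map(A,Y)$ is an equivalence. Finite dimensional spaces, meaning those
with the homotopy type of a finite dimensional CW-complex, tend to be null
with respect to classifying spaces. The basic result of this kind is Miller's
solution of the Sullivan conjecture. Throughout, $p$ is a fixed prime.

\begin{theorem}[{\cite[Theorems A and C]{Mil84}}]\label{thm:miller}
Suppose that $Y$ is finite dimensional, or that $Y$ is nilpotent and
$H_n(Y;\FF_p)=0$ for all large $n$. Then $Y$ is $BC_p$-null.
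\end{theorem}

McGibbon extended this to connected infinite loop spaces $X$ with torsion
fundamental group. He showed that profinite completions of finite nilpotent
complexes are $X$-null \cite{McG96}, and that $X$ becomes contractible after
$BC_p$-nullification and $p$-completion \cite{McG97}. Levy \cite{Lev25}
treated all infinite loop spaces, and the purpose of this note is to give a
simpler proof of his theorem.

For an abelian group $A$, write $A^\wedge_p=\lim_n A/p^n$. A space is
\emph{$\FF_p$-local} if mapping into it turns $\FF_p$-homology equivalences
into equivalences. For nilpotent spaces this is the same as being
$p$-complete.

\begin{theorem}[{\cite[Theorems 1.1 and 3.6]{Lev25}}]\label{thm:main}
For an infinite loop space $X$, let
\[
g\colon X\longrightarrow \coprod_{\pi_0X}B\bigl((\pi_1X/\tors)^\wedge_p\bigr)
\]
be the map inducing the identity on $\pi_0$ and the canonical homomorphism on
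each fundamental group. The target of $g$ is $\FF_p$-local and $BC_p$-null,
and $\Map(g,Y)$ is an equivalence for every space $Y$ with these two
properties. In particular, $\Map(g,Y)$ is an equivalence whenever $Y$ is
finite dimensional, nilpotent and $p$-complete.
\end{theorem}

As in \cite{Lev25}, Miller's theorem is taken as an input, and is needed only
for the last sentence. The rest is a nearly formal consequence of the
following statement, which involves no completion. We call a spectrum $E$
\emph{$A$-null} if $\Omega^\infty E$ is.

\begin{theorem}\label{thm:truncated}
If a connective spectrum $E$ is $\RP$-null and $\CP$-null, then $\pi_nE=0$
for all $n\geq2$.
\end{theorem}

The reason is this. The obstruction to a Thom isomorphism
$E^*(\CP)\cong\widetilde E^{*+2}(\CP)$ is the circle transfer, a stable map
$S^1\vee\Sigma\CP\to S^0$, tensored with $E$. It vanishes on the second
summand because $E$ is $\CP$-null, and on the first because the Hopf map
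extends stably over $\RP$. So $\pi_nE$ is a summand of
$\widetilde E^{2-n}(\CP)$, which is zero for $n\geq2$.

Levy obtains Theorem~\ref{thm:main} from an equality of connective Bousfield
classes, using Bousfield's comparison of stable and unstable classes
\cite{Bou96}. He gives two proofs of that equality. The first shows that $BG$
is stably acyclic for every finite group $G$, applies this to all symmetric
groups to identify a free $\EE_\infty$-ring in a symmetric monoidal
localization of $p$-complete connective spectra, and then takes a double bar
construction. The second uses Mitchell and Priddy's analysis of the symmetric
powers of the sphere spectrum \cite{MP84}. Here a single cofiber sequence
replaces all of this. The only finite groups that occur have prime order, and
we need no ring spectra, no localization of spectra, and no information about
free infinite loop spaces beyond $\pi_1\SP$. Levy's equality is not used, but
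we recover it in Corollary~\ref{cor:class}.

Several ingredients are borrowed. From \cite{Lev25} we take the localization
$L$ of Section~\ref{sec:unstable}, the idea that killing $\CP$ should kill all
homotopy above degree $1$, and the final reduction through
$B(\pi_1X/\tors)$. The link between the circle transfer and complex
orientations is known; see Devalapurkar and Raksit \cite{DR25}. We prove the
case we need. The contribution of this note is the observation that nullity
makes the transfer vanish, so that symmetric groups can be avoided
altogether.\footnote{As we recall it, McGibbon's argument also starts from the
symmetric groups, through the Barratt--Priddy--Quillen theorem; we have not
been able to check this against his text. Hopkins and Smith announced that
$\SP/p$ and $\Sigma^\infty BC_p$ have the same ordinary Bousfield class (see
\cite[Section 1]{Lev25}); we have not seen their proof.}

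\section{Connective null spectra}\label{sec:stable}

In this section we prove Theorem~\ref{thm:truncated}. All limits and colimits
are homotopical, $\otimes$ is the smash product, and $F(-,-)$ is the mapping
spectrum. For a pointed connected space $A$, a spectrum $E$ is $A$-null
exactly when $\Map(\Sigma^\infty A,E)$ is contractible, that is, when
$\pi_nF(\Sigma^\infty A,E)=0$ for $n\geq0$.

\begin{lemma}\label{lem:transfer}
Let $E$ be connective, $\RP$-null and $\CP$-null. Then $E\otimes t$ is
nullhomotopic for every map $t\colon\Sigma\Sigma^\infty_+\CP\to\SP$.
\end{lemma}

\begin{proof}
Let $A$ be $\RP$ or $\CP$. The space $\Map(D\otimes\Sigma^\infty A,E)$ is
contractible for $D=\SP$. Taking colimits, it is contractible for every
connective $D$, in particular for $D=E$ and $D=\Sigma E$.

The source of $t$ splits as $\Sigma\SP\oplus\Sigma\Sigma^\infty\CP$, and the
case $A=\CP$ shows that $E\otimes t$ is null on the second summand. On the
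first summand, $t$ is an element of $\pi_1\SP=\{0,\eta\}$. So the case $A=\RP$
finishes the proof, given the classical fact that $\eta$ factors through
$\Sigma^\infty\RP$. To see this fact, send a line to the reflection in that
line composed with the reflection in the first coordinate axis. (By the
reflection in a line we mean the map which is $-1$ on it and $+1$ on its
orthogonal complement.) This gives a map $\RP\to SO$ taking $\mathbb{RP}^1$
homeomorphically to $SO(2)$, and $J\colon SO\to\Omega^\infty\SP$ takes this
loop to $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truncated}]
Let $T$ be the circle group. We work in spectra with $T$-action, meaning
functors from $BT=\CP$ to spectra, and give $E$ the trivial action. Let $V$ be
the standard representation of $T$ on $\mathbb C$. Its unit circle is $T$, so
there is a cofiber sequence of suspension spectra
\begin{equation}\label{eq:cofiber}
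T_+\longrightarrow S^0\longrightarrow S^V.
\end{equation}
Taking homotopy orbits shows that $(S^V)_{hT}\simeq\Sigma^\infty\CP$.

Let $U=\Sigma^2S^{-V}$, whose underlying spectrum is $\SP$. Tensoring
\eqref{eq:cofiber} with $U$, taking homotopy orbits and rotating gives a
cofiber sequence
\[
\Sigma\Sigma^\infty_+\CP\xrightarrow{\ t\ }\SP\xrightarrow{\ i\ }U_{hT},
\]
where $i$ is the canonical map from the underlying spectrum of $U$ to its
orbits. By Lemma~\ref{lem:transfer}, $E\otimes i$ has a retraction
\[
r\colon (E\otimes U)_{hT}\simeq E\otimes U_{hT}\longrightarrow E.
\]
The adjoint of $r$ is a $T$-equivariant map $E\otimes U\to E$. Its underlying
map is $r\circ(E\otimes i)\simeq\mathrm{id}_E$, so it is an equivalence. Since
$E\otimes U\simeq\Sigma^2F(S^V,E)$, taking homotopy fixed points gives the
Thom isomorphism
\[
F(\Sigma^\infty_+\CP,E)\simeq E^{hT}\simeq\Sigma^2F(S^V,E)^{hT}
\simeq\Sigma^2F((S^V)_{hT},E)\simeq\Sigma^2F(\Sigma^\infty\CP,E).
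\]
The left side has $E$ as a retract. The right side has no homotopy in degrees
$\geq2$, because $E$ is $\CP$-null.
\end{proof}

\section{Unstable localizations}\label{sec:unstable}

We now deduce Theorem~\ref{thm:main}.

\begin{definition}
A space is \emph{local} if it is $\FF_p$-local and $BC_p$-null. A map $f$ is
an \emph{$L$-equivalence} if $\Map(f,Y)$ is an equivalence for every local
$Y$. A space $A$ is \emph{acyclic} if $A\to *$ is an $L$-equivalence, that is,
if every local space is $A$-null.
\end{definition}

Local spaces are closed under limits and include the discrete spaces, while
$L$-equivalences are closed under colimits. By the existence theorem for
localizations \cite{Bou75}, \cite[Chapter 1]{DF96}, there is a functor $L$
with local values and a natural $L$-equivalence $X\to LX$. The next three
lemmas are standard, and we include their proofs for completeness.

\begin{lemma}\label{lem:formal}
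A map with acyclic fibers is an $L$-equivalence. If $X$ is a connected
infinite loop space, then so is $LX$.
\end{lemma}

\begin{proof}
A map to $B$ with fibers $W_b$ is the colimit over $b\in B$ of the maps
$W_b\to*$. This gives the first claim.

If $Y$ is local then so is $\Map(A,Y)$ for every $A$, so a product of two
$L$-equivalences is an $L$-equivalence. Hence $L$ preserves finite products,
and therefore $\EE_\infty$-spaces. It preserves $\pi_0$ because discrete
spaces are local. So $LX$ is a connected $\EE_\infty$-space, and such a space
is $\Omega^\infty$ of a connective spectrum \cite{Seg74}.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The space $\CP$ is acyclic, as is $BC_q$ for every prime $q$. In particular,
$\RP$ is acyclic.
\end{lemma}

\begin{proof}
The space $BC_p$ is acyclic by definition, and $BC_q$ has the $\FF_p$-homology
of a point for $q\neq p$. Multiplication by $p$ on $\CP=K(\ZZ,2)$ has fiber
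$BC_p$, so it is an $L$-equivalence by Lemma~\ref{lem:formal}. Thus $\CP$ is
$L$-equivalent to the telescope of this map. The map is multiplication by
$p^n$ on $H_{2n}$, so the telescope has the $\FF_p$-homology of a point.
\end{proof}

\begin{lemma}\label{lem:torus}
If $A$ is a torsion free abelian group, then $BA\to B(A^\wedge_p)$ is an
$\FF_p$-homology equivalence with local target.
\end{lemma}

\begin{proof}
The limit of the exact sequences
$0\to A/p^n\xrightarrow{p}A/p^{n+1}\to A/p\to0$ shows that the $\ZZ_p$-module
$A^\wedge_p$ is torsion free, with $A^\wedge_p/p=A/p$. A torsion free abelian
group $M$ is a filtered colimit of lattices, so $H_*(BM;\FF_p)$ is naturally
the exterior algebra on $M/p$. Our map is therefore an $\FF_p$-homology
equivalence.

An $\FF_p$-homology equivalence induces an isomorphism on cohomology with
coefficients in $A/p^n$. So each $B(A/p^n)$ is $\FF_p$-local, and so is their
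limit $B(A^\wedge_p)$. Finally, the pointed mapping space
$\Map_*(BC_p,B(A^\wedge_p))\simeq\Hom(C_p,A^\wedge_p)$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=\pi_1X/\tors$. The target of $g$ is $\pi_0X\times B(A^\wedge_p)$, which
is local by Lemma~\ref{lem:torus}. We must show that $g$ is an
$L$-equivalence; the last sentence of the theorem then follows from
Theorem~\ref{thm:miller}. The components of $X$ are translates of one another,
so we may assume that $X$ is connected. By Lemmas~\ref{lem:formal}
and~\ref{lem:torus}, it is enough to show that the fiber $W$ of $X\to BA$ is
acyclic.

The space $W$ is a connected infinite loop space with torsion fundamental
group. By Lemma~\ref{lem:formal}, $LW$ is a connected infinite loop space, and
by Lemma~\ref{lem:acyclic} it is $\RP$-null and $\CP$-null.
Theorem~\ref{thm:truncated} gives $LW\simeq B\pi$ for a discrete group $\pi$.
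By Lemma~\ref{lem:acyclic} again, $\Hom(C_q,\pi)=\pi_0\Map_*(BC_q,LW)$ is
trivial for every prime $q$, so $\pi$ is torsion free. The map $W\to LW$ is
thus trivial on $\pi_1$, and hence nullhomotopic. Since it is an
$L$-equivalence and $LW$ is local, the identity of $LW$ is nullhomotopic too.
So $LW\simeq*$, and $W$ is acyclic.
\end{proof}

This completes the proof of the main theorem. We end by recovering the
equality on which Levy's proof rests. Let $\langle D\rangle^s$ be the smallest
class of spectra which contains $D$ and is closed under colimits and
extensions.

\begin{corollary}[{\cite[Theorem 1.5]{Lev25}}]\label{cor:class}
$\langle\Sigma\SP/p\rangle^s=\langle\Sigma^\infty BC_p\rangle^s$.
\end{corollary}

\begin{proof}
The class $\langle D\rangle^s$ is the connective part of a $t$-structure
\cite[Proposition 1.4.4.11]{Lur17}, so it is determined by the spectra $E$
with $\Map(D,E)\simeq*$. We must therefore show that $E$ is $BC_p$-null if and
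only if $[\Sigma^n\SP/p,E]=0$ for all $n\geq1$. The even skeleta filter
$\Sigma^\infty BC_p$ with quotients $\Sigma^{2k-1}\SP/p$ for $k\geq1$, which
proves the ``if'' direction.

Now suppose that $E$ is $BC_p$-null. The infinite loop space $Z=\Map(\SP/p,E)$
is $BC_p$-null, being the fiber of $p$ on $\Omega^\infty E$. It is
$\FF_p$-local because, by the Hurewicz theorem,
$\SP/p\otimes\Sigma^\infty_+(-)$ inverts $\FF_p$-homology equivalences.
Lemma~\ref{lem:acyclic} and Theorem~\ref{thm:truncated} give
$[\Sigma^n\SP/p,E]=\pi_nZ=0$ for $n\geq2$. The obstructions to extending a map
$\Sigma\SP/p\to E$ over $\Sigma^\infty BC_p$ lie in the groups
$[\Sigma^{2k-2}\SP/p,E]$ with $k\geq2$. So every such map extends, and is
therefore null.
\end{proof}

\end{document}
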